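\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\rKh}{\widetilde{\Kh}}
\newcommand{\rC}{\widetilde{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bdy}{\partial}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\lk}{lk}

\begin{document}
\title{The dimension of Khovanov homology detects split unknots}
\author{Claude}
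\date{Autonomous unpublished manuscript}

\begin{abstract}
Lipshitz--Sarkar characterized split links by the module structure on Khovanov homology. We show that, for an unknotted component, neither the module structure nor the gradings are needed: an unknot $U$ having linking number zero with each component of a link $L_0$ is split from $L_0$ if and only if the rational Khovanov homology of $L_0\cup U$, reduced at $U$, has the same dimension as the unreduced homology of $L_0$. For arbitrary links, we show that the freeness hypothesis of Lipshitz--Sarkar only has to hold outside two consecutive homological gradings, and we give a sufficient condition for splitness in terms of Betti numbers alone.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Detection theorems for Khovanov homology differ in how much of the invariant they use. The total dimension is enough to recognize the unknot, by work of Kronheimer--Mrowka~\cite{KM}, and, given the number of components, forests of unknots, by work of Xie--Zhang~\cite{XZ}. Hedden--Ni recognized unlinks from the module structure~\cite{HN}, and Batson--Seed then showed that for unlinks the bigraded vector space suffices~\cite{BS}.

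For split links, the basic results use the module structure. Write $\rKh(L,p;\FF)$ for the Khovanov homology of $L$ over a field $\FF$, reduced at a point $p\in L$. A second point $q\in L$ makes this a module over $\FF[X]/(X^2)$. Lipshitz--Sarkar proved that $\rKh(L,p;\FF_2)$ is free exactly when a sphere in $S^3\setminus L$ separates $p$ from $q$~\cite{LS}. Wang proved that freeness implies the existence of such a sphere over any field, and also for $\mathfrak{sl}(N)$ homology~\cite{Wang}. In view of Batson--Seed's theorem, one would like to replace freeness by a condition on dimensions. We do this when one side of the sphere is an unknot.

\begin{introthm}\label{thm:dimension}
Let $L=L_0\cup U$ be an oriented link in $S^3$, where $U$ is an unknotted component and $L_0\neq\varnothing$. Fix $q\in U$. The following are equivalent:
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item\label{i:split} $U$ is split from $L_0$.
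\item\label{i:bigraded} $\rKh(L,q;\QQ)\cong\Kh(L_0;\QQ)$ as bigraded vector spaces.
\item\label{i:dim} $U$ has linking number zero with each component of $L_0$, and
\[
\dim\rKh(L,q;\QQ)=\dim\Kh(L_0;\QQ).
\]
\item\label{i:free} For every $p\in L_0$, the action at $q$ makes $\rKh(L,p;\QQ)$ a free $\QQ[X]/(X^2)$-module.
\end{enumerate}
\end{introthm}

The Batson--Seed spectral sequence gives $\dim\rKh(L,q;\QQ)\geq\dim\Kh(L_0;\QQ)$. So, Theorem~\ref{thm:dimension} determines the case of equality when the linking numbers vanish. For instance, taking $U$ to be a crossing circle of a knot, these two numbers decide whether the crossing is nugatory.

The next two theorems make no assumption on the components. The first weakens the hypothesis in Lipshitz--Sarkar's theorem. Note that $X$ preserves the homological grading, so each $\rKh{}^i$ is itself a module.

\begin{introthm}\label{thm:two-degrees}
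Let $p$ and $q$ lie on different components of a link $L$. There is a sphere in $S^3\setminus L$ separating $p$ from $q$ if and only if, for some integer $k$, the module $\rKh{}^i(L,p;\FF_2)$ is free for all $i\notin\{k,k+1\}$.
\end{introthm}

The window cannot be enlarged, since the homology of the positive Hopf link lies in gradings $0$ and $2$. Over $\QQ$, reduced Khovanov homology depends on the choice of component, and this dependence can be enough to force a link to split.

\begin{introthm}\label{thm:betti}
Let $p$ and $q$ lie on different components of a link $L$. Then, for every $i$,
\[
\dim\rKh{}^i(L,p;\QQ)\leq 2\dim\rKh{}^i(L,q;\QQ).
\]
If equality holds for all but at most one $i$, then a sphere in $S^3\setminus L$ separates $p$ from $q$.
\end{introthm}

Call a knot \emph{thin} if its reduced rational Khovanov homology lies on a single diagonal. All quasi-alternating knots are thin~\cite{MO}.

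\begin{corollary}\label{cor:thin}
Let $L'$ be the split union of a thin knot $K$ and an $n$-component unlink, $n\geq1$, with $p'$ on $K$ and $q'$ on the unlink. Let $p,q$ lie on different components of a link $L$, and suppose that
\[
\dim\rKh{}^i(L,p;\QQ)=\dim\rKh{}^i(L',p';\QQ),\qquad
\dim\rKh{}^i(L,q;\QQ)=\dim\rKh{}^i(L',q';\QQ)
\]
for all $i$. Then a sphere in $S^3\setminus L$ separates $p$ from $q$. If $n=1$, the component containing $q$ is an unknot split from the rest of $L$.
\end{corollary}

An earlier result of this type, for the split union of a trefoil and an unknot, is due to Xie--Zhang~\cite[Theorem 6.12]{XZ}.

The proofs use the Batson--Seed deformation, viewed as a complex over $\FF[y]$ as in work of Gorsky--Hogancamp~\cite{GH}. At $y=0$ it computes the homology of $L$, and after inverting $y$ it computes the homology of a split link. The complex carries an operator $\cE$ satisfying $[\cE,y]=2X$. This is a one-component version of an operator introduced by Gorsky--Hogancamp--Mellit for triply graded homology~\cite{GHM} and adapted to Khovanov homology by Sano~\cite{Sano}. The main new observation is that, under Condition~\ref{i:dim}, $\cE$ can be divided by $2X$ on homology. The quotient is a connection with no pole at $y=0$, and it forces the basepoint operators of $L$ to have the same ranks as those of the split link. The topological input is then supplied by Wang's theorem.

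\begin{remark}\label{rem:sharp}
The hypotheses in Condition~\ref{i:dim} are needed. The Hopf link shows this for the linking numbers. For the others, consider the non-split ribbon link $L10^n_{36}$, whose components are an unknot and a square knot $K$ (see~\cite{Eis}). Its reduced homology over $\FF_2$ has dimension $18$, by the table in~\cite[Section 1]{LS}, and this is independent of the basepoint~\cite{Shu}. Since $\dim\Kh(K;\FF_2)=18$, the field $\QQ$ cannot be replaced by $\FF_2$. If we reduce on $K$ and work over $\QQ$, the dimension is at most $18$ by the universal coefficient theorem, and at least $18$ by Inequality~\eqref{eq:BS} below. This is the same as for the split link. So, the basepoint must be on the unknotted component.
\end{remark}

\begin{remark}
One would ultimately like to know whether the bigraded groups detect splitness of every link. We neither prove nor disprove this. In particular, for two knotted components with linking number zero, we do not know whether equality in the Batson--Seed inequality at \emph{both} basepoints implies splitness. The division by $X$ uses that $\Kh(U;\QQ)$ is free over $\QQ[X]/(X^2)$, which already fails for the trefoil.
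\end{remark}

Section~\ref{sec:algebra} contains the algebra, including the division argument. Section~\ref{sec:deformation} constructs the deformation and its operators, and computes them for an unknotted component. The three theorems are proved in Section~\ref{sec:detect}.

\section{Algebraic background}\label{sec:algebra}

Differentials raise the homological grading by $1$, and brackets denote graded commutators with respect to this grading. The variable $y$ has homological grading $2$, and $X$ has homological grading $0$.

\subsection{Complexes over a polynomial ring}

\begin{lemma}\label{lem:specialize}
Let $C$ be a finitely generated, free, graded complex over $\FF[y]$. Then
\[
\dim_\FF H(C/yC)\geq\rank_{\FF[y]}H(C).
\]
If equality holds, then $H(C)$ is free and $H(C/yC)=H(C)/yH(C)$.
\end{lemma}
\begin{proof}
Being graded, $H(C)$ is the sum of a free module and some number $\tau$ of modules $\FF[y]/(y^k)$, $k\geq 1$. The long exact sequence for multiplication by $y$ gives $\dim H(C/yC)=\rank H(C)+2\tau$. When $\tau=0$, it also gives the last assertion.
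\end{proof}

The next fact is standard. It is the reason for working in characteristic zero.

\begin{lemma}\label{lem:connection}
Let $M$ be a finitely generated graded $\QQ[y]$-module. If there is a $\QQ$-linear map $\nabla\colon M\to M$ with $\nabla y-y\nabla=1$, then $M$ is free.
\end{lemma}
\begin{proof}
We have $\nabla y^k=y^k\nabla+ky^{k-1}$, so $\nabla$ preserves the submodule $M'$ of elements killed by a power of $y$. If $y^kM'=0$ with $k\geq1$, the same identity gives $ky^{k-1}M'=0$. Hence $M'=0$.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $C$ be a finitely generated, free, graded complex over $\QQ[X,y]/(X^2)$. Put $\rC=C/XC$ and $M=H(\rC)$. Let $\cE\colon C\to C$ be a $\QQ[X]$-linear chain map of degree $-2$ with $[\cE,y]=2X$. Suppose that:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item\label{h:free} $M$ is a free $\QQ[y]$-module;
\item\label{h:rank} $\rank_{\QQ[y]}H(C)=2\rank_{\QQ[y]}M$;
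\item\label{h:zero} the $\QQ[y]$-linear map $\overline{\cE}\colon M\to M$ induced by $\cE$ vanishes after inverting $y$.
\end{enumerate}
Let $W\colon C\to C$ be a $\QQ[X,y]$-linear chain map of degree $0$ which commutes with $\cE$. Then the rank of $W$ on $M/yM$, over $\QQ$, equals its rank on $M$, over $\QQ[y]$.
\end{proposition}
\begin{proof}
Consider the exact sequence $0\to\rC\xrightarrow{X}C\to\rC\to0$. By~\ref{h:rank} its connecting homomorphism has torsion image, so by~\ref{h:free} it vanishes. We obtain an exact sequence
\[
0\longrightarrow M\stackrel{\iota}{\longrightarrow}H(C)\stackrel{\pi}{\longrightarrow}M\longrightarrow0,
\qquad \iota\pi=X.
\]
By~\ref{h:free} and~\ref{h:zero}, $\overline{\cE}=0$. Therefore $\cE\iota=\iota\overline{\cE}=0$ and $\pi\cE=\overline{\cE}\pi=0$. It follows that, on $H(C)$,
\[
\cE=2\,\iota\nabla\pi
\]
for a unique $\QQ$-linear map $\nabla\colon M\to M$. Both $y$ and $W$ commute with $\iota$ and $\pi$. Since $\iota$ is injective and $\pi$ is surjective, the identities $[\cE,y]=2\iota\pi$ and $[\cE,W]=0$ give $[\nabla,y]=1$ and $[\nabla,W]=0$.

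So, $\nabla$ descends to $M/WM$, which is then free by Lemma~\ref{lem:connection}. Hence the dimension of $M/(WM+yM)$ equals the rank of $M/WM$, which is equivalent to the claim.
\end{proof}

\subsection{Perturbing the unrolled complex}\label{sec:unrolled}

Let $(C,d)$ be a finite-dimensional complex over $\FF$, with operators $X$ of degree $0$ and $\xi$ of degree $-1$ satisfying
\[
X^2=\xi^2=[d,X]=[d,\xi]=[X,\xi]=0.
\]
Let $N$ be the graded vector space $\ker X/\im X$, formed on $H(C)$. Thus $N^i=0$ exactly when $H^i(C)$ is free over $\FF[X]/(X^2)$. Let $\sigma$ act on $C^i$ by $(-1)^i$. For $\lambda\in\{0,1\}$, define a complex of $\FF[Y^{\pm1}]$-modules
\[
T_\lambda=\bigl(C[Y^{\pm1}],\ d+Y\sigma X+\lambda Y^2\xi\bigr).
\]
For $\FF=\FF_2$, the \emph{unrolled complex} of~\cite{LS} is obtained from $T_0$ by extending scalars to Laurent series. In particular, it is acyclic if $T_0$ is.

\begin{lemma}\label{lem:window}
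Suppose that $T_1$ is acyclic.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item\label{w:one} If $N$ is supported in a single grading, then $N=0$.
\item\label{w:two} If $N$ is supported in two consecutive gradings and $\xi$ acts by zero on $N$, then $T_0$ is acyclic.
\end{enumerate}
\end{lemma}
\begin{proof}
Give $Y$ degree $1$, and filter $T_\lambda$ by the power of $Y$. The filtration is finite in each total degree, so its spectral sequence converges. The second page is $N[Y^{\pm1}]$. The differential on the $r$th page is $Y^r$ times a map lowering the grading of $C$ by $r-1$. In case~\ref{w:one} the sequence therefore collapses at the second page, so $N=0$.

In case~\ref{w:two} it collapses at the third page. Represent a class in $N$ by a cycle $c$, and choose $c'$ with $\sigma Xc+dc'=0$. The second differential sends $[c]$ to $Y^2[\sigma Xc'+\lambda\xi c]$. By hypothesis, this is independent of $\lambda$. So the third pages for $T_0$ and $T_1$ agree, and both vanish.
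\end{proof}

\section{The link splitting deformation and its operators}\label{sec:deformation}

\subsection{Basepoint actions and sliding homotopies}\label{sec:operators}

Let $D$ be a diagram of an oriented link $L$. Write $C_H(D)$ for its Bar-Natan complex~\cite{BN,Kh}, defined by the Frobenius algebra $\FF[H,x]/(x^2-Hx)$ with
\[
\Delta(1)=1\otimes x+x\otimes1-H\,1\otimes1,\qquad\Delta(x)=x\otimes x.
\]
Setting $H=0$ gives the Khovanov complex $C(D)$. For an edge $a$ of $D$, or a point on an edge, let $x_a$ be the chain map which multiplies the label of the circle through $a$ by $x$. Up to a shift of quantum grading, the reduced complex is $\rC(D,p)=C(D)/x_pC(D)$. The module structure in the introduction is $X=x_q$. Up to isomorphism, the graded module $\rKh(L,p;\FF)$ depends only on $L$ and the components containing $p$ and $q$~\cite{LS,Wang}.

Order the crossings. At a vertex $v$ of the cube of resolutions, multiply the saddle map at the crossing $c$, in either direction, by $(-1)^{\sum_{b<c}v_b}$. Let $d_c$ be the sum of these maps from the $0$-resolution of $c$ to the $1$-resolution, and let $h_c$ be the sum of those in the opposite direction. Then $d=\sum_cd_c$. Reordering the crossings conjugates all of these operators by the same diagonal matrix of signs, so we may use any convenient order.

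The $d_c$ and $h_c$ square to zero and commute with every $x_a$, and operators belonging to different crossings anticommute. If $a$ and $a'$ are opposite edges at $c$, then
\begin{equation}\label{eq:slide}
[d,h_c]=x_a+x_{a'}-H,\qquad x_ah_c=x_{a'}h_c.
\end{equation}
The first identity is the neck-cutting relation, and the second holds because $a$ and $a'$ lie on the same component of the saddle. These homotopies appear in~\cite{HN,BS,BLS}.

Fix a component $K$ of $L$ and a point $r\in K$. Traveling once around $K$ from $r$, in either direction, we meet edges and crossings
\[
a_0,\ c_1,\ a_1,\ \dots,\ c_m,\ a_m=a_0.
\]
The number $m$ is even. Put $X_j=x_{a_j}$ for $j$ even and $X_j=H-x_{a_j}$ for $j$ odd, and put $\theta_j=(-1)^{j-1}h_{c_j}$. Then $X_0=X_m=x_r$, and~\eqref{eq:slide} gives
\begin{equation}\label{eq:theta}
[d,\theta_j]=X_{j-1}-X_j,\qquad(X_{j-1}+X_j)\theta_j=H\theta_j.
\end{equation}
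Define
\[
\xi=\sum_j\theta_j,\qquad E=\sum_{i<j}\theta_i\theta_j.
\]
These have (homological, quantum) bidegrees $(-1,-2)$ and $(-2,-4)$, and commute with every $x_a$. By planarity, the two visits to a self-crossing of $K$ have indices of opposite parity. So only the crossings between $K$ and $L\setminus K$ contribute to $\xi$.

\begin{lemma}[Compare~\cite{GHM,Sano}]\label{lem:relations}
We have $[d,\xi]=\xi^2=[\xi,E]=0$ and
\[
[d,E]=(2x_r-H)\xi.
\]
\end{lemma}
\begin{proof}
The sum $[d,\xi]$ telescopes to $X_0-X_m=0$. The $\theta_j$ anticommute and square to zero, which gives the next two identities. Finally, by~\eqref{eq:theta},
\begin{align*}
[d,E]&=\sum_{i<j}\bigl((X_{i-1}-X_i)\theta_j-\theta_i(X_{j-1}-X_j)\bigr)\\
&=\sum_j(X_0-X_{j-1})\theta_j-\sum_i(X_i-X_m)\theta_i=(2x_r-H)\xi.\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{cor:commutator}
The operators $\xi$ and $E$ act on $\rKh(L,r;\FF)$. There is an operator $\beta$ on $\rKh(L,r;\FF)$, commuting with every $x_a$, such that $\xi=[E,\beta]$.
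\end{corollary}
\begin{proof}
The quotient $C_H(D)/x_rC_H(D)$ is $\rC(D,r)[H]$ as an $\FF[H]$-module, and on it $[d,E]=-H\xi$. Expand each operator $f$ as $f^{(0)}+Hf^{(1)}+\cdots$. The constant terms of our identities show that $\xi^{(0)}$ and $E^{(0)}$ act on homology. The coefficients of $H$ in $d^2=0$, $[d,x_a]=0$ and $[d,E]=-H\xi$ are
\begin{gather*}
[d^{(0)},d^{(1)}]=0,\qquad [d^{(1)},x_a^{(0)}]+[d^{(0)},x_a^{(1)}]=0,\\
[d^{(1)},E^{(0)}]+[d^{(0)},E^{(1)}]=-\xi^{(0)}.
\end{gather*}
Take $\beta$ to be the map on homology induced by $d^{(1)}$.
\end{proof}

From now on, $H=0$.

\begin{definition}\label{def:deformation}
The \emph{deformation along $K$} is the complex $C_y(D)=C(D)[y]$ with differential $\bdy=d+y\xi$, where $y$ has bidegree $(2,2)$. Write $\rC_y(D,p)=C_y(D)/x_pC_y(D)$, and set
\[
\cE=2x_r\frac{d}{dy}+E.
\]
\end{definition}

Since $[\bdy,d/dy]=-\xi$, Lemma~\ref{lem:relations} gives
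\begin{equation}\label{eq:Weyl}
[\bdy,\cE]=0,\qquad[\cE,y]=2x_r,\qquad[\cE,x_a]=0.
\end{equation}
On $\rC_y(D,r)$, the operator $\cE$ reduces to $E$. Also, $[\bdy,h_c]=[d,h_c]$. So, on the homology of any of the deformed complexes,
\begin{equation}\label{eq:sign}
x_a=-x_{a'}\quad\text{whenever $a$ and $a'$ are opposite edges at a crossing.}
\end{equation}

\subsection{Crossing changes}

The following isomorphism is due to Batson--Seed~\cite{BS}. We also need its effect on the homotopies.

\begin{lemma}\label{lem:change}
Let $c=c_j$ be a crossing between $K$ and another component, and let $D'$ be obtained from $D$ by changing $c$. There is an isomorphism of complexes
\[
C_y(D)[y^{-1}]\cong C_y(D')[y^{-1}]
\]
which preserves the parity of the homological grading and commutes with every $x_a$ and with $\theta_i$ for $i\neq j$. It identifies the operator $\theta'_j$ for $D'$ with $y^{-1}d_c$.
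\end{lemma}
\begin{proof}
Order the crossings so that $c$ is last. The two diagrams have the same resolutions. The resulting identification of chain groups exchanges $d_c$ with $h_c$, and preserves the other saddle maps and the $x_a$. It preserves the parity of the grading, because $v_c$ and the number of negative crossings both change by one.

Put $\epsilon=(-1)^{j-1}$. The contributions of $c$ to the differentials for $D$ and $D'$ are now $d_c+\epsilon yh_c$ and $h_c+\epsilon yd_c$. Let $g$ act by $1$ where $v_c=0$ and by $\epsilon y$ where $v_c=1$, with $v_c$ referring to $D$. Then
\[
g(d_c+\epsilon yh_c)g^{-1}=\epsilon yd_c+h_c,\qquad g^{-1}(\epsilon d_c)g=y^{-1}d_c,
\]
and $g$ commutes with the $x_a$ and the saddle maps at the other crossings.
\end{proof}

\subsection{Deforming along an unknot}\label{sec:unknot}

Let $L=L_0\cup U$ with $U$ unknotted. By shrinking a neighborhood of a spanning disk for $U$, we obtain a diagram $D$ in which $U$ is a horizontal oval around $n$ parallel vertical strands of $L_0$. The oval passes over these strands along its top, passes under them along its bottom, and has no other crossings. Put $q$ at its left end. We deform along $K=U$, starting from $r=q$ and traveling along the top first. So $c_1,\dots,c_n$ are the top crossings, from left to right. Points $p\in L_0$ are taken away from the oval.

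Let $D_j$ be the diagram obtained by changing $c_1,\dots,c_j$. Then $D_0=D$, and in $D_n$ the oval lies under the rest of the link. Let $D_s$ be the split diagram obtained from $D_n$ by pulling the oval to the left, off the strands.

\begin{lemma}\label{lem:under}
There is an $\FF[y]$-linear homotopy equivalence $C_y(D_n)\simeq(C(D_s)[y],d)$ whose maps and homotopies commute with $x_p$ and $x_q$. Further, $E$ is null-homotopic on $\rC_y(D_n,q)$.
\end{lemma}
\begin{proof}
Consider the tangle in a disk containing the $2n$ crossings of $U$, no other crossings, and all of $U$ except a short arc around $q$. Let $(B,d)$ be its complex in Bar-Natan's category of dotted cobordisms~\cite[Section 11.2]{BN}. Pass to the quotient category in which the dots at the two endpoints on $U$ are equal; closing up the tangle factors through this quotient. Equation~\eqref{eq:theta} and Lemma~\ref{lem:relations} hold on $B$ in this category. So $(B[y],d+y\xi)$ is a complex.

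The tangle is made crossingless by $n$ Reidemeister II moves. Hence $(B,d)$ deformation retracts onto a single object $O$, in a single homological grading~\cite[Section 4.3]{BN}. Apply the homological perturbation lemma to $y\xi$. The series involved are finite, because $B$ is bounded and both $\xi$ and the homotopy lower its grading. We obtain a homogeneous homotopy equivalence between $(B[y],d+y\xi)$ and $O[y]$. The differential on $O[y]$ is zero, since $y$ has even degree.

Now set the endpoint dots on $U$ equal to zero. Then $E$ becomes an $\FF[y]$-linear chain map of homological degree $-2$. It transfers to an endomorphism of $O[y]$ of negative degree, which must vanish. So $E$ is null-homotopic. Gluing these local maps and homotopies to the identity on the rest of the diagram proves both statements.
\end{proof}

\begin{corollary}\label{cor:generic}
There are isomorphisms of $\FF[y^{\pm1}]$-modules
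\begin{align*}
H(C_y(D))[y^{-1}]&\cong\Kh(L_0;\FF)^{\oplus2}[y^{\pm1}],\\
H(\rC_y(D,p))[y^{-1}]&\cong\rKh(L_0,p;\FF)^{\oplus2}[y^{\pm1}],\\
H(\rC_y(D,q))[y^{-1}]&\cong\Kh(L_0;\FF)[y^{\pm1}],
\end{align*}
the last of which commutes with $x_p$. In particular,
\begin{equation}\label{eq:BS}
\dim\rKh(L,p;\FF)\geq2\dim\rKh(L_0,p;\FF).
\end{equation}
\end{corollary}
\begin{proof}
Combine Lemmas~\ref{lem:change} and~\ref{lem:under}. The inequality follows from Lemma~\ref{lem:specialize}.
\end{proof}

The linking numbers enter through the next computation.

\begin{proposition}\label{prop:E-zero}
If $U$ has linking number zero with each component of $L_0$, then $E$ acts by zero on $H(\rC_y(D,q))[y^{-1}]$.
\end{proposition}
\begin{proof}
Identify the complexes $\rC_y(D_j,q)[y^{-1}]$ with one another by Lemma~\ref{lem:change}. Let $E_j$ denote the operator $E$ defined from $D_j$.

Fix $1\leq j\leq n$, and work in $D_{j-1}$ with $c=c_j$. Since $U$ passes through $c$ only once, $d_c$ anticommutes with $\theta_i$ for $i\neq j$. So,
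\[
E_{j-1}-E_j=\eta\,(\theta_j-y^{-1}d_c),\qquad\text{where }\ \eta=\sum_{i<j}\theta_i-\sum_{i>j}\theta_i.
\]
Let $P$ be the projection onto the part of the complex where $c$ has its $1$-resolution. Then $[\bdy,P]=y\theta_j-d_c$. Using~\eqref{eq:theta} and $X_0=X_{2n}=x_q=0$, we also have
\[
[\bdy,\eta]=-(X_{j-1}+X_j)=(-1)^j(x_{a_{j-1}}-x_{a_j}).
\]
Therefore
\begin{equation}\label{eq:difference}
y(E_{j-1}-E_j)=\eta[\bdy,P]=(-1)^j(x_{a_{j-1}}-x_{a_j})P-[\bdy,\eta P].
\end{equation}

Let $b_j$ be the vertical edge at $c$ which the $0$-resolution joins to $a_{j-1}$. The $1$-resolution joins $b_j$ to $a_j$. Checking the two resolutions separately gives
\[
(x_{a_{j-1}}-x_{a_j})P=x_{a_{j-1}}-x_{b_j}.
\]
On homology, $x_{a_{j-1}}=\pm x_q=0$ by~\eqref{eq:sign}, and $E_n=0$ by Lemma~\ref{lem:under}. Summing~\eqref{eq:difference} over $j$, we find that on homology
\begin{equation}\label{eq:E-formula}
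yE=\sum_{j=1}^n(-1)^{j+1}x_{b_j}.
\end{equation}

It remains to collect the terms belonging to each component. Color the regions of $D$ in checkerboard fashion. For an edge $b$ of $L_0$, let $s(b)=\pm1$ record the color to its left, with respect to the orientation of $L_0$. The sign $s$ changes at each crossing. So, by~\eqref{eq:sign}, $s(b)x_b$ induces the same map $z_J$ on homology for all edges $b$ of a component $J$.

In $D$ the crossings $c_1,\dots,c_n$ are translates of one another, so the $b_j$ all leave the top of the oval on the same side. The colors to the west of $b_1,\dots,b_n$ therefore alternate. Thus, after possibly exchanging the colors, $s(b_j)=(-1)^{j+1}o_j$, where $o_j=1$ if the $j$th strand points up and $o_j=-1$ otherwise. The sum of the $o_j$ over the strands of $J$ is $\pm\lk(J,U)$. Hence~\eqref{eq:E-formula} reads
\[
yE=\pm\sum_J\lk(J,U)\,z_J=0.\qedhere
\]
\end{proof}

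\section{Proof of the detection theorems}\label{sec:detect}

Splitting spheres will be produced by the following two results. In both, $p$ and $q$ are points on a link $L\subset S^3$, and $X=x_q$.

\begin{theorem}[{Lipshitz--Sarkar~\cite[Theorem 2]{LS}}]\label{thm:LS}
A sphere in $S^3\setminus L$ separates $p$ from $q$ if and only if $\rKh(L,p;\FF_2)$ is free over $\FF_2[X]/(X^2)$, if and only if the unrolled complex of $\rC(D,p)$ over $\FF_2$ is acyclic.
\end{theorem}

\begin{theorem}[{Wang~\cite{Wang}, the case $N=2$ over $\QQ$}]\label{thm:Wang}
If $\rKh(L,p;\QQ)$ is free over $\QQ[X]/(X^2)$, then a sphere in $S^3\setminus L$ separates $p$ from $q$.
\end{theorem}

\subsection{Exchanging the basepoints}

Let $C_t(D)$ be the Lee complex~\cite{Lee,Kh}, defined over $\QQ[t]$ by the Frobenius algebra $\QQ[t,x]/(x^2-t)$. The proof of the next lemma uses a Koszul complex, as in the pointed homology of~\cite{BLS}.

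\begin{lemma}\label{lem:kernels}
For any points $p,q\in L$ and any $i$,
\[
\dim\ker\bigl(x_q\text{ on }\rKh{}^i(L,p;\QQ)\bigr)=\dim\ker\bigl(x_p\text{ on }\rKh{}^i(L,q;\QQ)\bigr).
\]
Also, the kernel of $x_p$ on $\Kh(L;\QQ)$ has dimension $\dim\rKh(L,p;\QQ)$.
\end{lemma}
\begin{proof}
On $C_t(D)$ we have $x_p^2=t$. So $x_p$ is injective, with cokernel $\rC(D,p)$, and similarly for $q$. The iterated mapping cone of the commuting maps $x_p$ and $x_q$ on $C_t(D)$ is therefore quasi-isomorphic both to the cone of $x_q$ on $\rC(D,p)$ and to the cone of $x_p$ on $\rC(D,q)$.

Let $k_i$ and $k_i'$ be the two dimensions in the statement. The homologies of the two cones in grading $i$ have dimensions $k_i+k_{i-1}$ and $k'_i+k'_{i-1}$. Both sequences vanish for $i\ll0$, so $k_i=k_i'$ by induction.

For the last statement, apply the first to the split union of $L$ and an unknot containing $q$.
\end{proof}

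\subsection{Detection of split unknots by dimension}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
All coefficients are rational.

\ref{i:split}$\implies$\ref{i:bigraded} For a split diagram in which $U$ has no crossings, the complex reduced at $q$ is the unreduced complex of $L_0$.

\ref{i:bigraded}$\implies$\ref{i:dim} We must show that the linking numbers vanish. Taking Euler characteristics, $L$ and the split union $L_0\amalg U$ have the same Jones polynomial. For a link $J$ with components $J_1,\dots,J_\ell$ and linking numbers $\lambda_{ij}$, the standard formulas for the first two derivatives of the Jones polynomial at $1$ (see~\cite{Mur}) can be written as
\[
\log\frac{V_J(e^s)}{(-2\cosh(s/2))^{\ell-1}}
=\frac32\sum_{i<j}\lambda_{ij}\,s+\Bigl(\frac38\sum_{i<j}\lambda_{ij}^2-3\sum_ia_2(J_i)\Bigr)s^2+O(s^3),
\]
where $a_2$ is the coefficient of $z^2$ in the Conway polynomial. Comparing the coefficients of $s^2$ for $L$ and $L_0\amalg U$, the squares of the linking numbers with $U$ sum to zero.

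\ref{i:dim}$\implies$\ref{i:free} Fix $p\in L_0$, and take the diagram $D$ of Section~\ref{sec:unknot}. We apply Proposition~\ref{prop:rigid} to $C=C_y(D)$, with $X=x_q$ and $W=x_p$. The required identities for $\cE$ are~\eqref{eq:Weyl}.

By Corollary~\ref{cor:generic}, the module $M=H(\rC_y(D,q))$ has rank $\dim\Kh(L_0)$, which by assumption is $\dim\rKh(L,q)$. So, by Lemma~\ref{lem:specialize}, $M$ is free and $M/yM=\rKh(L,q)$. This verifies Hypothesis~\ref{h:free}. Hypothesis~\ref{h:rank} follows from Corollary~\ref{cor:generic}, and Hypothesis~\ref{h:zero} is Proposition~\ref{prop:E-zero}.

We conclude that $x_p$ has the same rank on $\rKh(L,q)$ as on $M[y^{-1}]\cong\Kh(L_0)[y^{\pm1}]$. Together with both parts of Lemma~\ref{lem:kernels} and Inequality~\eqref{eq:BS}, this gives
\begin{align*}
\dim\ker\bigl(x_q\text{ on }\rKh(L,p)\bigr)
&=\dim\ker\bigl(x_p\text{ on }\rKh(L,q)\bigr)\\
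&=\dim\ker\bigl(x_p\text{ on }\Kh(L_0)\bigr)\\
&=\dim\rKh(L_0,p)\ \leq\ \tfrac12\dim\rKh(L,p).
\end{align*}
Since $x_q^2=0$, the kernel of $x_q$ on $\rKh(L,p)$ must equal its image. That is, the module is free.

\ref{i:free}$\implies$\ref{i:split} Write $L$ as a split union of non-split links. By Theorem~\ref{thm:Wang}, each point of $L_0$ is separated from $q$ by a sphere in $S^3\setminus L$. So the non-split piece containing $U$ has no other component.
\end{proof}

\subsection{Detection of split links by partial freeness}

Let $p$ and $q$ lie on different components of $L$. We now deform along the component $K$ containing $p$, with $r=p$. Choose a diagram $D$ in which $p$ is the northernmost point and $q$ is the southernmost. Let $T_0(D)$ and $T_1(D)$ be the complexes of Section~\ref{sec:unrolled} formed from $\rC(D,p)$, the operator $X=x_q$, and $\xi$. As there, $N=\ker x_q/\im x_q$, formed on $\rKh(L,p;\FF)$.

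\begin{lemma}\label{lem:acyclic}
Over any field, $T_1(D)$ is acyclic.
\end{lemma}
\begin{proof}
Change crossings between $K$ and the other components to obtain a diagram $D'$ in which $K$ passes over the rest of the link. By Lemma~\ref{lem:change}, with $y=Y^2$, we have $T_1(D)\cong T_1(D')$.

Sliding $K$ to the east takes $D'$ to a split diagram, by Reidemeister moves which avoid $p$ and $q$. The corresponding maps and homotopies commute with $x_p$ and $x_q$, so they induce homotopy equivalences on $T_0$. For the split diagram, the reduced chain groups are free over $\FF[x_q]/(x_q^2)$. Filtering by the homological grading of these chain groups shows that its complex $T_0$ is acyclic. Hence $T_0(D')$ is acyclic.

Now consider
\[
\mathcal T=\bigl(\rC(D',p)[y,Y^{\pm1}],\ d+Y\sigma x_q+y\xi\bigr).
\]
Since $\mathcal T/y\mathcal T=T_0(D')$, multiplication by $y$ is bijective on $H(\mathcal T)$. Grade $\mathcal T$ by twice the homological grading minus the quantum grading, with $Y$ in degree $0$ and $y$ in degree $2$. The differential is homogeneous and the grading is bounded below, so $H(\mathcal T)=0$. Therefore $T_1(D')=\mathcal T/(y-Y^2)\mathcal T$ is acyclic as well.
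\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two-degrees}]
If there is a separating sphere, then every $\rKh{}^i(L,p;\FF_2)$ is free by Theorem~\ref{thm:LS}.

Conversely, suppose that $N$ is supported in gradings $k$ and $k+1$. The operators $E$ and $\beta$ of Corollary~\ref{cor:commutator} commute with $x_q$, so they act on $N$. Since $E$ lowers the homological grading by $2$, it acts by zero. Hence so does $\xi=[E,\beta]$. By Lemmas~\ref{lem:acyclic} and~\ref{lem:window}\ref{w:two}, $T_0(D)$ is acyclic. Theorem~\ref{thm:LS} now provides the sphere.
\end{proof}

\subsection{Detection of split links by Betti numbers}

\begin{proof}[Proof of Theorem~\ref{thm:betti}]
Work over $\QQ$, and let $k_i$ be the common dimension of the two kernels in Lemma~\ref{lem:kernels}. Then
\[
0\leq\dim N^i=2k_i-\dim\rKh{}^i(L,p)\leq2\dim\rKh{}^i(L,q)-\dim\rKh{}^i(L,p).
\]
This proves the inequality. If equality holds for all but at most one $i$, then $N$ is supported in a single grading. By Lemmas~\ref{lem:acyclic} and~\ref{lem:window}\ref{w:one}, $N=0$. So $\rKh(L,p)$ is free, and Theorem~\ref{thm:Wang} applies.
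\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:thin}]
The Lee complex of $K$ is a free graded complex over $\QQ[x]$, where $x=x_{p'}$. By~\cite{Lee}, it is homotopy equivalent to the sum of one copy of $\QQ[x]$, in homological grading $0$, and complexes $\QQ[x]\xrightarrow{x^a}\QQ[x]$ with $a\geq1$. Thinness forces $a=1$. Each two-step summand then contributes one dimension in each of its two homological gradings, both modulo $x$ and modulo $x^2$. So,
\[
\dim\Kh^i(K)-\dim\rKh{}^i(K)=\begin{cases}1&i=0,\\0&i\neq0.\end{cases}
\]
By the K\"unneth formula,
\[
\dim\rKh{}^i(L',p')=2^n\dim\rKh{}^i(K),\qquad\dim\rKh{}^i(L',q')=2^{n-1}\dim\Kh^i(K).
\]
Thus $L$ satisfies the equality in Theorem~\ref{thm:betti} for all $i\neq0$. Hence $L=L_1\amalg L_2$ with $p\in L_1$ and $q\in L_2$.

The proof of that theorem also shows that $\rKh(L,p)\cong\rKh(L_1,p)\otimes\Kh(L_2)$ is free. So $\Kh(L_2)$ is free, and Lemma~\ref{lem:kernels} gives $\dim\Kh(L_2)=2\dim\rKh(L_2,q)$. If $n=1$, we obtain
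\[
2=2\dim\rKh(L,q)-\dim\rKh(L,p)=2\dim\rKh(L_2,q)\bigl(\dim\Kh(L_1)-\dim\rKh(L_1,p)\bigr).
\]
Therefore $\dim\rKh(L_2,q)=1$. Since $|V_J(1)|=2^{\ell-1}$ for an $\ell$-component link $J$, it follows that $L_2$ is a knot. A knot whose reduced Khovanov homology has rank $1$ is the unknot~\cite{KM}.
\end{proof}

\begin{thebibliography}{GHM24}

\bibitem[BLS17]{BLS} J.~A. Baldwin, A.~S. Levine, and S.~Sarkar, \emph{Khovanov homology and knot Floer homology for pointed links}, J. Knot Theory Ramifications \textbf{26} (2017).

\bibitem[BN05]{BN} D.~Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. \textbf{9} (2005), 1443--1499.

\bibitem[BS15]{BS} J.~Batson and C.~Seed, \emph{A link-splitting spectral sequence in Khovanov homology}, Duke Math. J. \textbf{164} (2015), 801--841.

\bibitem[Eis09]{Eis} M.~Eisermann, \emph{The Jones polynomial of ribbon links}, Geom. Topol. \textbf{13} (2009), 623--660.

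\bibitem[GH22]{GH} E.~Gorsky and M.~Hogancamp, \emph{Hilbert schemes and $y$-ification of Khovanov--Rozansky homology}, Geom. Topol. \textbf{26} (2022), 587--678.

\bibitem[GHM24]{GHM} E.~Gorsky, M.~Hogancamp, and A.~Mellit, \emph{Tautological classes and symmetry in Khovanov--Rozansky homology}, Duke Math. J. \textbf{173} (2024).

\bibitem[HN13]{HN} M.~Hedden and Y.~Ni, \emph{Khovanov module and the detection of unlinks}, Geom. Topol. \textbf{17} (2013), 3027--3076.

\bibitem[Kho06]{Kh} M.~Khovanov, \emph{Link homology and Frobenius extensions}, Fund. Math. \textbf{190} (2006), 179--190.

\bibitem[KM11]{KM} P.~B. Kronheimer and T.~S. Mrowka, \emph{Khovanov homology is an unknot-detector}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{113} (2011), 97--208.

\bibitem[Lee05]{Lee} E.~S. Lee, \emph{An endomorphism of the Khovanov invariant}, Adv. Math. \textbf{197} (2005), 554--586.

\bibitem[LS22]{LS} R.~Lipshitz and S.~Sarkar, \emph{Khovanov homology detects split links}, Amer. J. Math. \textbf{144} (2022); arXiv:1910.04246.

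\bibitem[MO08]{MO} C.~Manolescu and P.~Ozsv\'ath, \emph{On the Khovanov and knot Floer homologies of quasi-alternating links}, Proceedings of G\"okova Geometry-Topology Conference 2007, 2008, 60--81.

\bibitem[Mur86]{Mur} H.~Murakami, \emph{On derivatives of the Jones polynomial}, Kobe J. Math. \textbf{3} (1986), 61--64.

\bibitem[San]{Sano} T.~Sano, \emph{A $y$-ification of Khovanov homology}, preprint.

\bibitem[Shu14]{Shu} A.~N. Shumakovitch, \emph{Torsion of Khovanov homology}, Fund. Math. \textbf{225} (2014), 343--364.

\bibitem[Wan23]{Wang} J.~Wang, \emph{Split link detection for $\mathfrak{sl}(P)$ link homology in characteristic $P$}, J. Topol. \textbf{16} (2023); arXiv:2112.09110.

\bibitem[XZ]{XZ} Y.~Xie and B.~Zhang, \emph{Classification of links with Khovanov homology of minimal rank}, arXiv:1909.10032.

\end{thebibliography}
\end{document}
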